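\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}
\DeclareMathOperator{\pr}{pr}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}
\title{Compactness and representability of generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that thick compact generalized $n$-gons exist for every $n\geq 3$. Their point and line spaces are Cantor sets. Thus the restrictions on $n$ found by Feit and Higman for finite polygons, and by Knarr for connected ones, have no counterpart for compact totally disconnected polygons. In fact, every closed bipartite graph of girth at least $2n$ on a metrizable Stone space embeds into a compact $n$-gon. We also determine the finite images of compact $n$-gons. The question can be restated as one about posets of depth two, and the answer shows that generalized $n$-gons occur as prime spectra of Heyting algebras and of commutative rings for all $n\geq 3$.
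\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{generalized $n$-gon} is a bipartite graph of diameter $n$ and girth $2n$. Its two kinds of vertices are called points and lines. We always assume that $n\geq 3$ and that the polygon is \emph{thick}, i.e., that every vertex has at least three neighbours. Generalized polygons were introduced by Tits \cite{Tits59}. They are the irreducible spherical buildings of rank two, and for $n=3$ they are the projective planes (see \cite{VM98}).

Free constructions produce countable generalized $n$-gons for every $n$ \cite{Hall43,Tits77}. The basic nonexistence theorems of the subject say that natural additional assumptions leave only a few values of $n$. By the theorem of Feit and Higman \cite{FH64}, a finite $n$-gon has $n\in\{3,4,6,8\}$. By the theorem of Tits and Weiss, the same holds for a Moufang $n$-gon (see \cite{TW02}).

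The topological substitute for finiteness is compactness. A polygon is \emph{compact} if its points and its lines form compact Hausdorff spaces and incidence is a closed relation. Such polygons are the rank two case of the compact buildings that Burns and Spatzier \cite{BS87} introduced in their work on rank rigidity. Their general theory was developed by Grundh\"ofer and Van Maldeghem \cite{GVM90} and by Kramer \cite{Kr94}. Knarr \cite{Kn90}, using M\"unzner's work on isoparametric hypersurfaces, proved that $n\in\{3,4,6\}$ for compact connected $n$-gons on manifolds. This was later extended to all compact connected $n$-gons of finite dimension \cite{GKK95,Kr94}.

Our subject is the totally disconnected case, which contains the finite one. Infinite examples with $n\in\{3,4,6\}$ arise at infinity of locally finite affine buildings \cite{GVM90}. Grundh\"ofer, Kramer, Van Maldeghem, and Weiss \cite{GKVW12} proved that every infinite compact totally disconnected \emph{Moufang} polygon arises in this way. These results leave open whether compactness alone restricts $n$:
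\begin{quote}
\emph{For which $n$ is there a compact generalized $n$-gon?}
\end{quote}
To the best of our knowledge, no example was known for any $n\notin\{3,4,6,8\}$, no infinite example was known for $n=8$, and no value of $n$ had been excluded. We show that every $n\geq 3$ occurs (Corollary~\ref{Cor:existence}).

The question is related to the representation problem for posets. A poset is \emph{representable} if it is isomorphic to the prime spectrum of a bounded distributive lattice, and \emph{Esakia representable} if the lattice can be taken to be a Heyting algebra. G.~Bezhanishvili, N.~Bezhanishvili, Moraschini, and Stronkowski \cite{BBMS21} studied Esakia representability for incidence posets of finite depth, in which new elements are placed below pairs or triples of given ones. Their key observation is that a \emph{matching} defined by the order transports compactness from one part of the space to another. They used it to find profinite Heyting algebras that are not profinite completions.

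A generalized polygon is also an incidence poset, and it is full of matchings, namely its perspectivities. It follows that a polygon has a compact totally disconnected topology exactly when it is Esakia representable (Proposition~\ref{Prop:representable}). The argument with isolated points from \cite[Sec.~5]{BBMS21} then shows that no countably infinite polygon has this property (Proposition~\ref{Prop:perfect}). So the free construction, which keeps the girth large and adds paths to a finite graph until the diameter is $n$, cannot succeed.

We run it in the opposite direction. We keep the diameter at most $n$, and pass to finite p-morphic preimages until the short cycles disappear in the inverse limit. Our main result (Theorem~\ref{Thm:main}) is a factorization theorem:
\begin{quote}
\emph{Every continuous homomorphism from a metrizable Stone graph of girth at least $2n$ to a finite graph of diameter at most $n$ factors as an embedding into a compact $n$-gon on the Cantor set, followed by a continuous p-morphism.}
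\end{quote}
This is a compact version of the free completion theorems of Hall and Tits. For instance, it yields a single compact projective plane that contains every finite partial plane (Corollary~\ref{Cor:universal}).

The new ingredient is a construction on finite graphs (Proposition~\ref{Prop:one-cycle}). Removing short cycles by means of finite covers is a familiar technique (see, e.g., \cite{Otto04}), but ordinary covers increase the diameter. To prevent this, we replace each vertex by a family of small sets ordered by inclusion, loosely resembling the posets of \cite[Sec.~5]{BBMS21}. Along one edge of the unwanted cycle we require disjointness instead of inclusion. Then the cycle does not lift, but whenever one of its halves is blocked, the other one is available. The results of Section~\ref{Sec:matchings} identify the topology of the limit.

Our methods give no control over automorphism groups, and they say nothing about connected polygons of infinite dimension. It would be interesting to know whether a compact generalized pentagon can have a flag-transitive group of continuous automorphisms.

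\section{Generalized polygons and Esakia spaces}

An integer $n\geq 3$ is fixed throughout the paper.

\subsection{Graphs and polygons}

By a \emph{graph} we mean a bipartite graph with a specified bipartition. Thus every vertex $x$ has a \emph{type} $t(x)\in\{0,1\}$, and the symmetric adjacency relation $\sim$ holds only between vertices of different types. Vertices of type $0$ are \emph{points} and those of type $1$ are \emph{lines}. The set $N(x)$ of neighbours of $x$ is the \emph{pencil} of $x$.

A \emph{walk} of length $r$ is a sequence $x_0\sim x_1\sim\dots\sim x_r$. It is \emph{reduced} if $x_{i-1}\neq x_{i+1}$ for $0<i<r$, and a \emph{path} if its vertices are distinct. Distance is denoted by $d$, and shortest walks are called \emph{geodesics}. A graph without cycles has infinite girth. Whenever we say that a graph has diameter at most $n$, it is understood to have at least one edge.

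\begin{Lemma}\label{Lem:diameter}
A nonempty graph in which every vertex has a neighbour has diameter at most $n$ if and only if any two vertices $x,y$ with $t(x)+t(y)\equiv n-1\pmod 2$ are joined by a walk of length exactly $n-1$.
\end{Lemma}

\begin{proof}
If the diameter is at most $n$, then for such $x,y$ the number $n-1-d(x,y)$ is even and nonnegative. So a geodesic can be lengthened to $n-1$ by going back and forth along an edge. Conversely, if $x,y$ fail the parity condition, then $x$ and a neighbour of $y$ satisfy it, whence $d(x,y)\leq n$.
\end{proof}

A \emph{homomorphism} of graphs is a map preserving types and adjacency. It is a \emph{p-morphism} if it maps each pencil $N(x)$ onto the pencil of the image of $x$. A p-morphism from a nonempty graph to a connected graph is onto.

The \emph{product} $G\otimes H$ consists of the pairs $(x,y)\in G\times H$ with $t(x)=t(y)$, with coordinatewise adjacency. If $G$ and $H$ have diameter at most $n$, then both projections are p-morphisms, and $G\otimes H$ has diameter at most $n$ by Lemma~\ref{Lem:diameter}.

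\begin{Definition}\label{Def:polygon}
A \emph{generalized $n$-gon} is a graph of diameter at most $n$ and girth at least $2n$ in which every vertex has at least three neighbours.
\end{Definition}

In such a graph, reduced walks of length at most $n$ are geodesics, and geodesics of length at most $n-1$ are determined by their ends. It follows that the diameter is exactly $n$ and the girth exactly $2n$, so this is the definition given in the introduction. If $d(x,y)=n-1$, we write $\pr(x,y)$ for the unique neighbour of $x$ at distance $n-2$ from $y$.

\subsection{Compact graphs}

\begin{Definition}
A \emph{compact graph} is a graph with a compact Hausdorff topology on its vertex set for which both types are clopen and $\sim$ is closed. It is a \emph{Stone graph} if the topology is totally disconnected, and a \emph{compact $n$-gon} if the graph is a generalized $n$-gon.
\end{Definition}

Topological polygons are often defined by the continuity of $\pr$. Compact $n$-gons in the above sense have this property, as we recall in Lemma~\ref{Lem:continuity}. An \emph{embedding} of compact graphs is a continuous injective homomorphism that also reflects adjacency. It is a homeomorphism onto a closed induced subgraph.

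Let $\Delta$ be a metrizable Stone graph. Choose a sequence of finite clopen partitions of $\Delta$ with mesh tending to zero, each refining its predecessor and the partition into types. Let $\Delta_k$ be the graph whose vertices are the blocks of the $k$-th partition, two blocks being adjacent if they contain adjacent vertices. We call the quotient maps $\pi_k\colon\Delta\to\Delta_k$ an \emph{approximating sequence} for $\Delta$. Since $\sim$ is closed, $\Delta$ is the inverse limit of the $\Delta_k$, both as a space and as a graph. A continuous homomorphism from $\Delta$ to a finite graph factors through $\pi_k$ for all large $k$.

We use K\"onig's Lemma in the following form: an inverse sequence of nonempty finite sets has a nonempty limit.

\subsection{Esakia spaces}

A \emph{Priestley space} is a compact partially ordered space in which, whenever $x\not\leq y$, some clopen upset contains $x$ and omits $y$. Its topology is a Stone topology and its order is closed. An \emph{Esakia space} is a partially ordered Stone space in which ${\uparrow}x$ is closed for every $x$ and ${\downarrow}U$ is clopen for every clopen $U$. Every Esakia space is a Priestley space. By the dualities of Priestley \cite{Pr70} and Esakia \cite{Es74}, the representable posets are those underlying Priestley spaces, and the Esakia representable posets are those underlying Esakia spaces.

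The \emph{incidence poset} of a graph is its vertex set, ordered by letting $x<y$ when $x$ is a point, $y$ is a line, and $x\sim y$.

\section{Matchings in compact polygons}\label{Sec:matchings}

Here we relate compact polygons to representable posets and describe their pencils. Lemma~\ref{Lem:continuity} and Proposition~\ref{Prop:perfect} are in essence known in topological geometry (cf.\ \cite{GVM90,Kr94}). We give proofs following the matching method of \cite[Sec.~5]{BBMS21}. In our setting, the role of the Matching Lemma of that paper is played by the closed graph theorem.

\begin{Lemma}\label{Lem:matching}
Let $E$ be a topological space, $D$ a compact space, and $R\subseteq E\times D$ a closed relation that matches each element of $E$ with exactly one element of $D$. Then the resulting map $E\to D$ is continuous.
\end{Lemma}

\begin{proof}
The preimage of a closed set $C\subseteq D$ is the projection of $R\cap(E\times C)$ to $E$. Projection along a compact factor is a closed map.
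\end{proof}

\begin{Lemma}\label{Lem:continuity}
The following hold in a compact $n$-gon.
\benroman
\item\label{cont1} The set $\{(x,y): d(x,y)=n-1\}$ is open, and $\pr$ is continuous on it.
\item\label{cont2} If $d(x,y)=n$, then matching $u\in N(x)$ with $v\in N(y)$ when $d(u,v)=n-2$ defines a homeomorphism $N(x)\to N(y)$.
\eroman
\end{Lemma}

\begin{proof}
Composites of closed relations on a compact Hausdorff space are closed. Hence the relation $d(x,y)\leq k$ is closed for every $k$. Now $d(x,y)=n-1$ holds exactly when $t(x)+t(y)\equiv n-1\pmod 2$ and $d(x,y)>n-3$, which is an open condition. For such a pair, $u=\pr(x,y)$ is equivalent to the closed condition that $u\sim x$ and $d(u,y)\leq n-2$. So (\ref{cont1}) follows from Lemma~\ref{Lem:matching}. The matching in (\ref{cont2}) is the map $u\mapsto\pr(y,u)$, and its inverse is $v\mapsto\pr(x,v)$. Both are continuous by (\ref{cont1}).
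\end{proof}

\begin{Proposition}\label{Prop:representable}
For a generalized $n$-gon $\Gamma$, the following are equivalent.
\benroman
\item\label{rep1} Some totally disconnected topology makes $\Gamma$ a compact $n$-gon.
\item\label{rep2} The incidence poset of $\Gamma$ is Esakia representable.
\item\label{rep3} The incidence poset of $\Gamma$ is representable.
\eroman
\end{Proposition}

\begin{proof}
(\ref{rep1})$\Rightarrow$(\ref{rep2}): The order is closed. Therefore, principal upsets are closed, and so are downsets of closed sets. It remains to see that, for an open set $U$, the set of vertices with a neighbour in $U$ is open. Let $x\sim u\in U$, and extend $x,u$ to a reduced walk of length $n-1$ ending at $w$. Then $\pr(x,w)=u$. By Lemma~\ref{Lem:continuity}(\ref{cont1}), for all $x'$ near $x$ the neighbour $\pr(x',w)$ of $x'$ is defined and lies in $U$.

(\ref{rep2})$\Rightarrow$(\ref{rep3}): This is clear.

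(\ref{rep3})$\Rightarrow$(\ref{rep1}): Give $\Gamma$ a Priestley topology. Comparability is then closed. As it is the relation $d(x,y)\leq 1$, all balls are closed. Given $x$, choose $w$ with $d(x,w)=n$. The ball of radius $n-1$ around $w$ omits $x$ and, by parity, contains every vertex of the other type. Hence both types are open. Finally, $\sim$ is closed because it is comparability between vertices of different types.
\end{proof}

\begin{Proposition}\label{Prop:perfect}
In an infinite compact $n$-gon, no pencil has an isolated point.
\end{Proposition}

\begin{proof}
Suppose that $u$ is isolated in $N(w)$. We show that the polygon is finite.

If $x_0,\dots,x_n$ is a reduced walk, Lemma~\ref{Lem:continuity}(\ref{cont2}) shows that $x_1$ is isolated in $N(x_0)$ if and only if $x_{n-1}$ is isolated in $N(x_n)$. We apply this to pairs of walks with the same last edge. If $w'\sim u$, then by thickness there are reduced walks
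\[
w,u,x_2,\dots,x_n\qquad\text{and}\qquad w',u,x_2,\dots,x_n.
\]
Thus $u$ is isolated in every pencil containing it. Similarly, if $d(u,u')=2$, there are reduced walks $x_0,u,x_2,\dots,x_n$ and $x_0',u',x_2,\dots,x_n$. So $u'$ is isolated in one pencil, and hence in every pencil containing it. As the graph is connected, this holds for all vertices of type $t(u)$.

Let $v$ be any vertex with $t(v)+t(u)\equiv n\pmod 2$. We prove that $v$ is isolated in the whole space. Put $T_0=\{v\}$. For $k<n-2$, form $T_{k+1}$ by choosing for each $x\in T_k$ two neighbours at distance $k+1$ from $v$. For each $x\in T_{n-2}$, choose a neighbour $w_x$ at distance $n-1$ from $v$. Then $\pr(w_x,v)=x$, and $x$ is isolated in $N(w_x)$ because $t(x)=t(u)$. By Lemma~\ref{Lem:continuity}(\ref{cont1}), every $v'$ close enough to $v$ has the type of $v$ and satisfies $\pr(w_x,v')=x$ for all $x$ in the finite set $T_{n-2}$.

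For such a $v'$ we check, by downward induction on $k$, that $d(v',x)\leq k$ for all $x\in T_k$. This holds for $k=n-2$. If it holds for $k+1$ and fails for some $x\in T_k$, then $d(v',x)=k+2\leq n-1$ by parity. Both chosen neighbours of $x$ then lie on geodesics from $x$ to $v'$, contradicting uniqueness. The case $k=0$ gives $v'=v$.

Thus the vertices of one type form a compact discrete space, which is finite. A vertex of the other type is determined by any two of its neighbours. So the polygon is finite.
\end{proof}

A nonempty countable compact Hausdorff space has an isolated point. Consequently, the incidence poset of a countably infinite generalized polygon is never representable.

\section{Forbidden cycles}

This section contains the combinatorial part of the construction, which is summarized in the next theorem.

\begin{Theorem}\label{Thm:all-cycles}
Let $H$ be a finite graph of diameter at most $n$, let $\Delta$ be a metrizable Stone graph of girth at least $2n$, and let $h\colon\Delta\to H$ be a continuous homomorphism. Then there are a finite graph $H'$ of diameter at most $n$, a p-morphism $g\colon H'\to H$, and a continuous homomorphism $h'\colon\Delta\to H'$ such that $g\circ h'=h$ and $g$ is not injective on any cycle of length less than $2n$.
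\end{Theorem}

We treat the short cycles of $H$ one at a time. Suppose that $2\leq m<n$ and that $V_0,\dots,V_{2m-1}$ are pairwise disjoint sets of vertices of a graph $H$. Given a homomorphism $f\colon F\to H$, a \emph{marked cycle} of $F$ is a closed walk $x_0,\dots,x_{2m-1},x_0$ with $f(x_i)\in V_i$ for every $i$. Its vertices are distinct because the $V_i$ are disjoint. Marked cycles of $H$ itself are defined using the identity map.

\begin{Proposition}\label{Prop:one-cycle}
Let $H$ be a finite graph of diameter at most $n$, with sets $V_0,\dots,V_{2m-1}$ as above. Let $f\colon F\to H$ be a homomorphism, where $F$ is finite and has no marked cycle. Then there are a finite graph $H'$ of diameter at most $n$, a p-morphism $g\colon H'\to H$, and a homomorphism $f'\colon F\to H'$ such that $g\circ f'=f$ and $H'$ has no marked cycle.
\end{Proposition}

Let us first deduce the theorem from the proposition.

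\begin{proof}[Proof of Theorem \ref{Thm:all-cycles}]
Let $C_1,\dots,C_r$ be the cycles of $H$ of length less than $2n$, and let $\pi_k\colon\Delta\to\Delta_k$ be an approximating sequence. We construct p-morphisms
\[
H=H_0\longleftarrow H_1\longleftarrow\dots\longleftarrow H_r
\]
between finite graphs of diameter at most $n$, together with continuous homomorphisms $h_j\colon\Delta\to H_j$, each lifting the previous one. We start with $h_0=h$.

Suppose that $H_{j-1}$ and $h_{j-1}$ are given and that $C_j$ has consecutive vertices $c_0,\dots,c_{2m-1}$. Let $V_i$ be the preimage of $c_i$ in $H_{j-1}$. For all large $k$ we have $h_{j-1}=f_k\circ\pi_k$ for a homomorphism $f_k\colon\Delta_k\to H_{j-1}$. The sets of marked cycles of these $\Delta_k$ form an inverse sequence of finite sets. Its limit is the set of marked cycles of $\Delta$, which is empty since $2m<2n$. By K\"onig's Lemma, some $\Delta_k$ has no marked cycle. Proposition~\ref{Prop:one-cycle}, applied to $f_k$, gives $H_j$ and a lift $f_k'\colon\Delta_k\to H_j$. We put $h_j=f_k'\circ\pi_k$.

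Take $H'=H_r$ and $h'=h_r$. If a cycle of $H'$ of length less than $2n$ were mapped injectively to $H$, its image would be some $C_j$. Its image in $H_j$ would then be a marked cycle, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:one-cycle}]
The \emph{level} of a vertex $u\in V_i$ is
\[
\lambda(u)=\min\{i,2m-i\}.
\]
We write $u\lessdot v$ if $u\sim v$, the vertices $u,v$ lie in sets $V_i$ whose indices are consecutive modulo $2m$, and $\lambda(v)=\lambda(u)+1$. A walk $u_0\lessdot\dots\lessdot u_r$ is a \emph{chain}, and $u\sqsubseteq v$ means that there is a chain (possibly of length zero) from $u$ to $v$. An edge between $V_0$ and $V_1$ is called \emph{twisted}.

A marked cycle of $H$ therefore consists of two chains from a vertex of $V_0$ to a vertex of $V_m$. One runs through $V_1,\dots,V_{m-1}$ and starts with a twisted edge. The other runs through $V_{2m-1},\dots,V_{m+1}$ and has no twisted edge.

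Let $Y$ be the set of vertices of $V_m$ that lie on a marked cycle of $H$. For $y\in Y$, put
\begin{align*}
Z_y&=\{z\in V_0: z\text{ and }y\text{ lie on a common marked cycle}\},\\
P_y&=\{u: z\sqsubseteq u\sqsubseteq y\text{ for some }z\in Z_y\},\\
Z_y(u)&=\{z\in Z_y: z\sqsubseteq u\}\qquad\text{for }u\in P_y.
\end{align*}
Then $P_y\cap V_0=Z_y$ and $P_y\cap V_m=\{y\}$. The sets $Z_y(u)$ are nonempty and increase with $u$. A \emph{$y$-edge} is an edge $u\lessdot v$ with $u,v\in P_y$.

Choose a positive integer $K\geq|F|$ and set
\[
b_m=1\qquad\text{and}\qquad b_i=2^{m-i}K\quad\text{for }0\leq i<m.
\]
Notice that $b_i\geq 2b_{i+1}$. Let $S$ be a finite set that contains the vertices of $F$ and has more than $2b_0$ elements.

Fix $y\in Y$ for the moment. For $\omega\in S^{Z_y}$, $u\in P_y$, $X\subseteq S^{Z_y}$, and $z\in Z_y$, define
\[
[\omega]_u=\{\eta\in S^{Z_y}:\eta\text{ agrees with }\omega\text{ on }Z_y(u)\}
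\qquad\text{and}\qquad
X(z)=\{\eta(z):\eta\in X\}.
\]
If $u\sqsubseteq v$ in $P_y$, then $[\omega]_v\subseteq[\omega]_u$. A \emph{$y$-label} of $u\in P_y$ is a set $X\subseteq S^{Z_y}$ such that
\begin{enumerate}[\normalfont (L1)]
\item $[\omega]_u\subseteq X$ for some $\omega$;
\item $|X(z)|\leq b_{\lambda(u)}$ for every $z\in Z_y(u)$.
\end{enumerate}
Each $[\omega]_u$ is a $y$-label of $u$, and the $y$-labels of $y$ are the singletons. Every vertex outside $P_y$ is given a single dummy $y$-label.

Let $u\lessdot v$ be a $y$-edge. A $y$-label $X$ of $u$ and a $y$-label $X'$ of $v$ are \emph{compatible} if
\[
X\cap X'=\emptyset\ \text{ when the edge is twisted},\qquad
X\supseteq X'\ \text{ when it is not}.
\]
Along an edge of $H$ that is not a $y$-edge, all $y$-labels are compatible.

We can now define $H'$. Its vertices are the pairs $(u,(X_y)_{y\in Y})$, where $u\in H$ and each $X_y$ is a $y$-label of $u$. The type of such a pair is $t(u)$. Two pairs are adjacent if their first entries are adjacent and their $y$-labels are compatible for every $y\in Y$. Let $g\colon H'\to H$ be the projection to the first entry. Clearly $H'$ is finite and $g$ is a surjective homomorphism.

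\begin{Remark}
Suppose that $H$ is just a marked cycle $z,a,y,b,z$. Then labels are small nonempty subsets of $S$, and a cycle above $H$ would require
\[
X_y\subseteq X_a,\qquad X_y\subseteq X_b\subseteq X_z,\qquad X_a\cap X_z=\emptyset,
\]
where subscripts here denote vertices. This is impossible. However, labels of $a$ and $b$ can be joined through $y$ if they meet, and through $z$ if they do not. The general definition preserves this alternative when marked cycles overlap.
\end{Remark}

\begin{Claim}
The graph $H'$ has no marked cycle.
\end{Claim}

\begin{proof}
Such a cycle would project to a marked cycle of $H$ through some $y\in Y$, all of whose edges are $y$-edges. Let $X_0,\dots,X_{2m-1}$ be the $y$-labels along it. Then $X_m\subseteq X_1$ and $X_m\subseteq X_{2m-1}\subseteq X_0$. But $X_0\cap X_1=\emptyset$ and $X_m\neq\emptyset$.
\end{proof}

\begin{Claim}
There is a homomorphism $f'\colon F\to H'$ with $g\circ f'=f$.
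\end{Claim}

\begin{proof}
It is enough to choose, for each $y\in Y$ and $a\in F$, a $y$-label $X_a$ of $f(a)$ so that adjacent vertices receive compatible labels. Only the case $f(a)\in P_y$ needs attention. Let $R(a)$ be the set of ends of those walks in $F$ that start at $a$ and are mapped by $f$ to chains in $P_y$ without twisted edges. In particular, $a\in R(a)$. Put
\[
X_a=\bigcup_{c\in R(a)}[\bar c\,]_{f(a)},
\]
where $\bar c\in S^{Z_y}$ is the constant function with value $c$. Then $X_a(z)=R(a)$ for all $z\in Z_y(f(a))$. We have $|R(a)|\leq K$, and $R(a)=\{a\}$ if $f(a)=y$. So $X_a$ is a $y$-label.

Suppose that $a\sim a'$ and that $f(a)\lessdot f(a')$ is a $y$-edge. If it is not twisted, then $R(a')\subseteq R(a)$, whence $X_{a'}\subseteq X_a$. If it is twisted, then $R(a')$ lies over $V_1\cup\dots\cup V_m$, while $R(a)$ lies over $V_0\cup V_{2m-1}\cup\dots\cup V_m$. A common element would lie over $V_m$ and would yield a marked cycle of $F$. Thus $R(a)\cap R(a')=\emptyset$. Looking at the coordinate $f(a)\in Z_y$, we obtain $X_a\cap X_{a'}=\emptyset$.
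\end{proof}

We still have to show that $g$ is a p-morphism and that $H'$ has diameter at most $n$. We begin by extending labels along edges.

Let $u\lessdot v$ be a $y$-edge and $X$ a $y$-label of $u$. We say that $\omega\in S^{Z_y}$ \emph{fits} $X$ along this edge if
\[
\omega(u)\notin X(u)\ \text{ when the edge is twisted},\qquad
[\omega]_u\subseteq X\ \text{ when it is not}.
\]
The first condition makes sense because in that case $u\in Z_y$ and $Z_y(u)=\{u\}$. The next claim is immediate from (L1), (L2), and $|S|>b_0$.

\begin{Claim}\label{Claim:up}
Some $\omega$ fits $X$, and whether $\omega$ fits $X$ depends only on its restriction to $Z_y(u)$. If $\omega$ fits $X$, then $[\omega]_v$ is compatible with $X$.
\end{Claim}

A walk $v,u,w$ in which $u\lessdot v$ and $u\lessdot w$ are $y$-edges is called a \emph{valley}. We allow $v=w$. The valley is \emph{mixed} if exactly one of its two edges is twisted.

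\begin{Claim}\label{Claim:valley}
Let $v,u,w$ be a valley, and let $X$ and $X'$ be $y$-labels of $v$ and $w$. If the valley is not mixed, or if $X\cap X'=\emptyset$, then some $y$-label of $u$ is compatible with both $X$ and $X'$.
\end{Claim}

\begin{proof}
If neither edge is twisted, take $X\cup X'\cup[\omega]_u$ for some $\omega\in X$. Condition (L2) holds because $Z_y(u)\subseteq Z_y(v)\cap Z_y(w)$ and $2b_{\lambda(u)+1}\leq b_{\lambda(u)}$.

Otherwise $u\in Z_y$, and we can choose $\omega$ with $\omega(u)\notin X(u)\cup X'(u)$. If both edges are twisted, take $[\omega]_u$. If only one is, say $u\lessdot v$, take $X'\cup[\omega]_u$. This set contains $X'$, is disjoint from $X$, and satisfies (L2) since $b_1+1\leq b_0$.
\end{proof}

By Claim~\ref{Claim:up} and the case $v=w$ of Claim~\ref{Claim:valley}, every $y$-label of a vertex is compatible with some $y$-label of any given neighbour. Applying this for each $y\in Y$, we see that $g$ is a p-morphism.

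A \emph{$y$-labelling} of a walk $x_0,\dots,x_r$ in $H$ is a sequence $X_0,\dots,X_r$, where $X_i$ is a $y$-label of $x_i$ and consecutive labels are compatible. A walk lifts to a walk between two given vertices of $H'$ precisely when, for each $y\in Y$, it has a $y$-labelling with the given first and last labels. A walk of positive length is \emph{$y$-free} if it has a $y$-labelling for every choice of first and last labels.

Since labels can be extended step by step from both ends, a walk with a $y$-free subwalk is $y$-free. In particular:
\begin{enumerate}[\normalfont (F1)]
\item a walk containing an edge that is not a $y$-edge is $y$-free;
\item a walk containing a valley that is not mixed is $y$-free;
\item a walk of positive length through $y\in Y$ is $y'$-free for every $y'\in Y\smallsetminus\{y\}$.
\end{enumerate}
Here (F3) follows from (F1) because $y\notin P_{y'}$.

\begin{Claim}\label{Claim:loop}
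Every $u\in H$ has a neighbour $v$ such that the walk $u,v,u$ is $y$-free for all $y\in Y$.
\end{Claim}

\begin{proof}
If $u$ lies in no $P_y$, any neighbour works by (F1). If $u$ lies in some $P_y$ and $\lambda(u)>0$, choose $v\lessdot u$. Then (F1) or (F2) applies for each element of $Y$.

In the remaining case, $u\in V_0$ lies on a marked cycle, so there is a twisted edge $u\lessdot v$. Let $y\in Y$. By (F1) we may assume that this is a $y$-edge. Given $y$-labels $X,X'$ of $u$, use $|S|>2b_0$ to choose $\omega$ with $\omega(u)\notin X(u)\cup X'(u)$. Then $[\omega]_v$ is compatible with both.
\end{proof}

\begin{Claim}\label{Claim:not-free}
If a path of positive length from $u$ to $v$ is not $y$-free, then $u,v\in P_y$ and $Z_y(u)\cap Z_y(v)\neq\emptyset$.
\end{Claim}

\begin{proof}
Let the path be $u=x_0,\dots,x_r=v$. By (F1) and (F2), all its edges are $y$-edges and all its valleys are mixed. In particular, $u,v\in P_y$. Assume that $Z_y(u)\cap Z_y(v)=\emptyset$. We reach a contradiction by finding a $y$-labelling with arbitrary end labels $X$ and $X'$.

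Suppose first that the path has no valley. Then its levels first increase and then decrease. Neither part is empty, because $u$ and $v$ are incomparable under $\sqsubseteq$. By Claim~\ref{Claim:up} and the disjointness of $Z_y(u)$ and $Z_y(v)$, there is a single $\omega$ that fits $X$ along the first edge and $X'$ along the last edge. Label $x_i$ by $[\omega]_{x_i}$ for $0<i<r$. These vertices have positive level, so no edge between them is twisted. Hence we have a $y$-labelling.

Suppose next that $x_{j-1},x_j,x_{j+1}$ is a valley. As it is mixed, $z=x_j$ belongs to $Z_y$. Reversing the path if necessary, we may assume that $z\notin Z_y(u)$. Let $k<j$ be the largest index with $z\notin Z_y(x_k)$. Then $k<j-1$, and $x_k\lessdot x_{k+1}$ because the sets $Z_y(\cdot)$ increase along chains. The vertices $x_{k+1},\dots,x_{j-1}$ lie above $z$ and differ from $z$, so they have positive level.

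Extend $X$ to a $y$-labelling $X_0,\dots,X_k$ of $x_0,\dots,x_k$. Extend $X'$ backwards to a $y$-labelling $X_{j+1},\dots,X_r$ of $x_{j+1},\dots,x_r$. Since $z\notin Z_y(x_k)$ and $|X_{j+1}(z)|\leq b_1$, Claim~\ref{Claim:up} gives an $\omega$ that fits $X_k$ along $x_k\lessdot x_{k+1}$ and satisfies $\omega(z)\notin X_{j+1}(z)$. Put $X_i=[\omega]_{x_i}$ for $k<i<j$. Consecutive labels up to $X_{j-1}$ are then compatible. Moreover, $X_{j-1}(z)=\{\omega(z)\}$, so $X_{j-1}\cap X_{j+1}=\emptyset$. Claim~\ref{Claim:valley} provides the missing label $X_j$.
\end{proof}

The next claim deals with the halves of marked cycles.

\begin{Claim}\label{Claim:halves}
Let $y\in Y$ and $u,v\in P_y\smallsetminus\{y\}$. Let $X$ and $X'$ be $y$-labels of $u$ and $v$, and let $\omega\in S^{Z_y}$.
\benroman
\item\label{half1} If $\omega\in X$, then every chain from $u$ to $y$ without twisted edges has a $y$-labelling from $X$ to $\{\omega\}$.
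\item\label{half2} If $\omega\notin X$, then every chain from $u$ to $y$ that starts with a twisted edge has a $y$-labelling from $X$ to $\{\omega\}$.
\item\label{half3} Suppose that $u$ and $v$ have positive level, $z\in Z_y(u)\cap Z_y(v)$, and $X\cap X'=\emptyset$. Then every walk that descends along a chain from $u$ to $z$ and ascends along a chain from $z$ to $v$ has a $y$-labelling from $X$ to $X'$.
\eroman
\end{Claim}

\begin{proof}
(\ref{half1}) and (\ref{half2}): Let $\eta$ fit $X$ along the first edge of the chain. Give each interior vertex $w$ the label $\{\omega\}\cup[\eta]_w$. It satisfies (L2) since $b_{\lambda(w)}\geq 2$. These labels decrease along the chain and contain $\{\omega\}$. In case (\ref{half1}) all labels after the first are contained in $X$, and in case (\ref{half2}) they are disjoint from $X$.

(\ref{half3}): Since $|S|\geq 2b_1+2$, there are $\eta,\eta'$ such that $\eta(z)$ and $\eta'(z)$ are distinct and lie outside $X(z)\cup X'(z)$. Label each interior vertex $w$ of the descending part by $X\cup[\eta]_w$. This is a $y$-label because $Z_y(w)\subseteq Z_y(u)$ and $b_{\lambda(u)}+1\leq b_{\lambda(w)}$. Similarly, label each interior vertex $w$ of the ascending part by $X'\cup[\eta']_w$. On both parts the labels grow towards $z$, so they are compatible. By the choice of $\eta(z)$ and $\eta'(z)$, the two labels next to $z$ are disjoint. Now apply Claim~\ref{Claim:valley}.
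\end{proof}

\begin{Claim}
The graph $H'$ has diameter at most $n$.
\end{Claim}

\begin{proof}
Every vertex of $H'$ has a neighbour since $g$ is a p-morphism. Let
\[
\mathbf u=(u,(X_y)_{y\in Y})\qquad\text{and}\qquad\mathbf v=(v,(X'_y)_{y\in Y})
\]
be vertices with $t(u)+t(v)\equiv n-1\pmod 2$. By Lemma~\ref{Lem:diameter}, it suffices to find a walk of length $n-1$ from $u$ to $v$ that lifts to a walk from $\mathbf u$ to $\mathbf v$.

If $d(u,v)<n-1$, then $n-1-d(u,v)$ is positive and even. Traverse the closed walk of Claim~\ref{Claim:loop} the appropriate number of times and then follow a geodesic to $v$. The resulting walk has length $n-1$ and is $y$-free for every $y$, so it lifts.

Now let $d(u,v)=n-1$ and take a geodesic from $u$ to $v$. If it is $y$-free for every $y$, we are done. Otherwise, Claim~\ref{Claim:not-free} gives $y_0\in Y$ and $z\in Z_{y_0}$ such that $z\sqsubseteq u,v\sqsubseteq y_0$. Going through $z$ and through $y_0$, we obtain
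\[
n-1\leq\lambda(u)+\lambda(v)\qquad\text{and}\qquad n-1\leq 2m-\lambda(u)-\lambda(v).
\]
As $m\leq n-1$, this forces $\lambda(u)+\lambda(v)=m=n-1$.

Suppose that one of the two levels is zero, say $u=z$ and $v=y_0$. Write $X'_{y_0}=\{\omega\}$. Since $z\in Z_{y_0}$, there is a chain from $z$ to $y_0$ with a twisted edge and another without one. By Claim~\ref{Claim:halves}(\ref{half1}) and (\ref{half2}), one of them has a $y_0$-labelling from $X_{y_0}$ to $\{\omega\}$. By (F3), this chain is $y$-free for all $y\neq y_0$. So it lifts.

Finally, suppose that both levels are positive, and hence smaller than $m$. Let $W$ be a walk that descends along a chain from $u$ to $z$ and then ascends along a chain to $v$. Its length is $n-1$. If $W$ lifts, we are done. If not, there is $y\in Y$ such that $W$ has no $y$-labelling from $X_y$ to $X'_y$. By (F1), all edges of $W$ are $y$-edges, so $u,v\in P_y$ and $z\in Z_y(u)\cap Z_y(v)$. By Claim~\ref{Claim:halves}(\ref{half3}), there is $\omega\in X_y\cap X'_y$.

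Choose chains from $u$ and from $v$ to $y$. They have no twisted edges, so by Claim~\ref{Claim:halves}(\ref{half1}) they have $y$-labellings from $X_y$ and from $X'_y$ to $\{\omega\}$. Together they form a walk from $u$ to $v$ of length
\[
2m-\lambda(u)-\lambda(v)=n-1
\]
with a $y$-labelling from $X_y$ to $X'_y$. By (F3), this walk is $y'$-free for all $y'\neq y$. Hence it lifts.
\end{proof}

All the required properties of $H'$, $g$, and $f'$ have now been established.
\end{proof}

\section{Polygons on the Cantor set}

We can now state and prove the factorization theorem.

\begin{Theorem}\label{Thm:main}
Let $n\geq 3$. Let $\Delta$ be a metrizable Stone graph of girth at least $2n$, let $G$ be a finite graph of diameter at most $n$, and let $f\colon\Delta\to G$ be a continuous homomorphism. Then there are a compact $n$-gon $\Gamma$, an embedding $e\colon\Delta\to\Gamma$, and a continuous surjective p-morphism $q\colon\Gamma\to G$ such that $q\circ e=f$. Moreover, the point space, the line space, and all pencils of $\Gamma$ are Cantor sets.
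\end{Theorem}

\begin{proof}
We may assume that $\Delta$ is infinite. Otherwise, add to it a clopen Cantor set of points without neighbours and send them all to one point of $G$.

Let $\pi_k\colon\Delta\to\Delta_k$, for $k\geq 0$, be an approximating sequence. Form $\Delta_k^+$ by adding to $\Delta_k$ a new point and a new line, each adjacent to all vertices of the other type, including the other new one. Then $\Delta_k^+$ has diameter at most $3\leq n$ and contains $\Delta_k$ as an induced subgraph.

We define finite graphs $G_k$ of diameter at most $n$, p-morphisms $G_{k+1}\to G_k$, and continuous homomorphisms $f_k\colon\Delta\to G_k$ that commute with them. Let $G_0=G\otimes K_{3,3}$. Let $f_0$ have $f$ as its first coordinate and map $\Delta$ into a fixed edge of $K_{3,3}$ in the second. Given $G_k$ and $f_k$, apply Theorem~\ref{Thm:all-cycles} to
\[
(f_k,\pi_k)\colon\Delta\longrightarrow G_k\otimes\Delta_k^+.
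\]
This gives $G_{k+1}$, a p-morphism $g_k\colon G_{k+1}\to G_k\otimes\Delta_k^+$, and a lift $f_{k+1}$. The map $G_{k+1}\to G_k$ is $g_k$ followed by the projection. Like $g_k$, it is not injective on any cycle of length less than $2n$.

Let $\Gamma$ be the inverse limit of the $G_k$, two sequences being adjacent when they are adjacent in every coordinate. It is a metrizable Stone graph. Since the bonding maps are surjective p-morphisms, so are the projections $\Gamma\to G_k$: a neighbour can be lifted one coordinate at a time. Let $q$ be the composite $\Gamma\to G_0\to G$.

We check the three conditions of Definition~\ref{Def:polygon}. First, every vertex of $G_0$ has at least three neighbours, and so the same holds in $\Gamma$.

Second, let $x=(x_k)$ and $y=(y_k)$ satisfy $t(x)+t(y)\equiv n-1\pmod 2$. The walks of length $n-1$ from $x_k$ to $y_k$ form a nonempty finite set, and these sets form an inverse sequence. By K\"onig's Lemma, there is a walk of length $n-1$ from $x$ to $y$. So $\Gamma$ has diameter at most $n$ by Lemma~\ref{Lem:diameter}.

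Third, suppose that $\Gamma$ has a cycle of length less than $2n$. Its vertices have distinct images in some $G_k$. Then its image in $G_{k+1}$ is a cycle of the same length on which the map $G_{k+1}\to G_k$ is injective, a contradiction. Thus $\Gamma$ is a compact $n$-gon.

Put $e(a)=(f_k(a))_k$. This is a continuous homomorphism with $q\circ e=f$. The homomorphism $G_{k+1}\to\Delta_k^+$ sends $f_{k+1}(a)$ to $\pi_k(a)$. Hence, if $e(a)$ and $e(a')$ are equal (resp.\ adjacent), so are $\pi_k(a)$ and $\pi_k(a')$ for every $k$, and therefore so are $a$ and $a'$. Thus $e$ is an embedding.

In particular, $\Gamma$ is infinite. By Proposition~\ref{Prop:perfect}, its pencils have no isolated points. Neither do the point space and the line space, since every vertex lies in a pencil. All these spaces are nonempty, compact, metrizable, and totally disconnected. By Brouwer's characterization, they are Cantor sets.
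\end{proof}

\section{Consequences}

Taking $\Delta$ and $G$ to be a single edge in Theorem~\ref{Thm:main}, we obtain the answer to the question of the introduction.

\begin{Corollary}\label{Cor:existence}
For every $n\geq 3$ there is an infinite compact totally disconnected generalized $n$-gon.
\end{Corollary}

The theorem also shows that the obvious conditions on closed subgraphs and on finite images are the only ones.

\begin{Corollary}\label{Cor:sub-quotient}
Let $n\geq 3$.
\benroman
\item\label{sq1} A metrizable Stone graph embeds into a compact $n$-gon if and only if its girth is at least $2n$.
\item\label{sq2} A finite graph is the image of a compact $n$-gon under a continuous p-morphism if and only if it has diameter at most $n$.
\eroman
\end{Corollary}

\begin{proof}
Passing to a subgraph does not decrease the girth, and passing to a homomorphic image does not increase the diameter. For the converses, apply Theorem~\ref{Thm:main} with $G$ a single edge in (\ref{sq1}), and with $\Delta$ a single edge in (\ref{sq2}).
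\end{proof}

A graph of girth at least $2n$ is also called a \emph{partial $n$-gon}. By \cite{FH64}, for most $n$ no finite partial $n$-gon can be completed to a finite $n$-gon. In contrast, one compact completion serves for all of them.

\begin{Corollary}\label{Cor:universal}
For every $n\geq 3$ there is a compact totally disconnected $n$-gon that contains every finite partial $n$-gon as an induced subgraph. In particular, some compact projective plane contains every finite projective plane as a subplane.
\end{Corollary}

\begin{proof}
Let $F_0,F_1,\dots$ list the finite partial $n$-gons up to isomorphism. Let $\Delta$ be the disjoint union of these graphs and one more edge $p\sim\ell$. Topologize the points of $\Delta$ as the one-point compactification of a discrete space with $p$ at infinity, and the lines likewise with $\ell$ at infinity. Every sequence of distinct edges converges to the edge $p\sim\ell$, so adjacency is closed. Thus $\Delta$ is a metrizable Stone graph of girth at least $2n$, and Theorem~\ref{Thm:main} applies with $G$ a single edge.
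\end{proof}

Lastly, we return to prime spectra. By Hochster's theorem \cite{Ho69}, the prime spectra of commutative rings with unit are the spectral spaces. Hence every representable poset is isomorphic to the poset of prime ideals of such a ring. Together with Proposition~\ref{Prop:representable} and Corollary~\ref{Cor:existence}, this gives the following.

\begin{Corollary}
For every $n\geq 3$ there are a Heyting algebra of depth two and a commutative ring of Krull dimension one whose prime spectra, ordered by inclusion, are isomorphic to the incidence poset of a thick generalized $n$-gon.
\end{Corollary}

\end{document}
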